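# A short proof of Faltings' bound in mixed characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batavia recently extended Faltings' bound on local cohomological dimension to unramified regular local rings of mixed characteristic. We give a short proof that uses only textbook commutative algebra and proves Faltings' theorem along the way. In a separate final section we adapt the argument to ramified regular local rings, answering a question of Batavia.

## 1. Introduction

For a proper ideal $I$ of a Noetherian ring $A$, let $\operatorname{cd}(A,I)$ be the largest $n$ with $H^n_I(A)\neq0$. For an integer $c\ge1$, put
$$f_c(d)=d-\left\lfloor\frac{d-1}{c}\right\rfloor .$$
A regular local ring $(A,\mathfrak m)$ of mixed characteristic $(0,p)$ is *unramified* if $p\notin\mathfrak m^2$, or equivalently if $A/pA$ is regular.

**Theorem 1.** *Let $A$ be a regular local ring of dimension $d$ that contains a field or is unramified of mixed characteristic. Let $c\geq 1$, and let $I$ be a proper ideal whose minimal primes all have height at most $c$. Then $\operatorname{cd}(A,I)\le f_c(d)$.*

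**Previous work.** For rings containing a field this is due to Faltings [4]; see [7, 9] for refinements. In mixed characteristic it is the main theorem of Batavia [1, Theorem 3.5], who also shows that the bound is sharp.

To my knowledge, Batavia's is the only proof in mixed characteristic. It assumes Faltings' results and has two substantial parts.

- The first is an inductive vanishing criterion, applied when $p$ is a nonzerodivisor on $A/I$. It uses dimension estimates for completed tensor products and completed Tor, Zhou's bound on the injective dimension of local cohomology [14], and the finiteness of Bass numbers [8].
- The second treats ideals with some minimal primes containing $p$ and some not. It uses strict henselization, Lyubeznik's description of a critical local cohomology module [9], Serre's intersection inequality, and the Hartshorne–Lichtenbaum theorem.

**What is new.** Section 2 proves Theorem 1 without any of these inputs. We keep Faltings' strategy, used also in [1, 7], of combining induction on dimension with a spectral sequence for a diagonal ideal. We also keep the easy reduction modulo $p$ from [1] for the case $p\in I$. Two observations replace the rest.

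1. *One component suffices.* The diagonal can be built from a single minimal prime of $I$ not containing $p$, whatever the other minimal primes are. The auxiliary ring is then flat over $A$. This removes completed Tor and the entire second part of the proof in [1].
2. *The structure of the top local cohomology module is irrelevant.* The decisive term of the spectral sequence is a tensor product over the coefficient ring. It is nonzero for every nonzero module supported at $\mathfrak m$. This removes the theorems on injective dimension and Bass numbers.

Zhou's theorem and the finiteness of Bass numbers are results about unramified rings, and the latter fails for ramified rings [10]. Since our argument needs neither, it can be adapted to answer [1, Question 4.6].

**Theorem 2.** *The conclusion of Theorem 1 holds for every regular local ring.*

Theorem 2 is proved in Section 3, using some deeper known results. Nothing in that section is needed for Theorem 1.

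## 2. Proof of Theorem 1

The dimension of a module, finitely generated or not, means the dimension of its support. Besides Cohen's structure theorem, we use the following standard facts [2, 3].

- **Local cohomology** commutes with flat base change and is computed by the Čech complex. So if $\mathfrak a\subseteq R$ has $e$ generators, then $H^i_{\mathfrak a}=0$ for $i>e$, and $H^e_{\mathfrak a}(L)=H^e_{\mathfrak a}(R)\otimes_RL$. There is a spectral sequence $H^i_{\mathfrak a}(H^j_{\mathfrak b}(L))\Rightarrow H^{i+j}_{\mathfrak a+\mathfrak b}(L)$.
- **Grothendieck's theorems.** One has $H^i_{\mathfrak a}(L)=0$ for $i>\dim L$, and $H^{\dim R}_{\mathfrak m}(R)\ne0$ for a local ring $(R,\mathfrak m)$.
- **Flatness.** A local homomorphism from a regular local ring is flat if it sends a regular system of parameters to a regular sequence. For a flat local homomorphism $(A,\mathfrak m)\to B$, one has $\dim(B\otimes_AL)=\dim L+\dim B/\mathfrak mB$. Moreover, each minimal prime of $IB$ lies over a minimal prime of $I$ of the same height.

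**Lemma 3.** *Let $A=V[[x_1,\dots,x_e]]$, where $V$ is a field or a complete discrete valuation ring. Let $c\ge1$, and suppose that $I$ is contained in a prime $P$ with $\operatorname{ht}P\le c$ and $P\cap V=0$. Put $n=\operatorname{cd}(A,I)$. If*
$$\dim H^{n-s}_I(A)\le s\qquad\text{for }0\le s<c,\tag{1}$$
*then $n\le c$.*

*Proof.* Let $\mathfrak m$ be the maximal ideal of $A$. Let $\pi$ generate the maximal ideal of $V$, so $\pi=0$ if $V$ is a field. Put
$$S=A/P,\qquad B=S[[X_1,\dots,X_e]],\qquad \Delta=(X_1-\bar x_1,\dots,X_e-\bar x_e)\subseteq B,$$
where $\bar x_i$ is the image of $x_i$ in $S$. Make $B$ an $A$-algebra by $V\subseteq S$ and $x_i\mapsto X_i$.

The composite $A\to B\to B/\Delta=S$ is the quotient map, so $IB\subseteq\Delta$. The sequence $X_1,\dots,X_e$, followed by $\pi$ if $\pi\neq0$, is regular on $B$. Hence $B$ is flat over $A$. The closed fibre $B/\mathfrak mB=S/\pi S$ has dimension
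$$r=e-\operatorname{ht}P\ \ge\ e-c .$$
By flatness and the inclusion $IB\subseteq \Delta$, there is a spectral sequence
$$E_2^{i,j}=H^i_\Delta\bigl(B\otimes_AH^j_I(A)\bigr)\ \Longrightarrow\ H^{i+j}_\Delta(B).$$
We show that $E_2^{r,n}$ survives and is nonzero. Then $H^{r+n}_\Delta(B)\ne0$. Since $\Delta$ has $e$ generators, this gives $n\le e-r\le c$.

*The term $E_2^{r,n}$ survives.* Incoming differentials start in rows $j>n$, which are zero. Outgoing differentials land in subquotients of $E_2^{r+s+1,\,n-s}$ with $s\ge1$. If $s<c$, this term vanishes because (1) gives $\dim\bigl(B\otimes_AH^{n-s}_I(A)\bigr)\le r+s$. If $s\ge c$, it vanishes because $r+s+1>e$.

*The term $E_2^{r,n}$ is nonzero.* Put $M=H^n_I(A)\neq 0$. By (1) with $s=0$, every element of $M$ is killed by a power of $\mathfrak m$. Since $B/(X)^t=S\otimes_VA/(x)^t$ for all $t$, we have $B\otimes_AM=S\otimes_VM$ as $S$-modules.

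Let $z=z_1,\dots,z_r\in S$ lift a system of parameters of $S/\pi S$. The ideals $\Delta+\mathfrak mB$ and $(z)B+\mathfrak mB$ are both primary to the maximal ideal of $B$, and $B\otimes_AM$ is $\mathfrak m$-power torsion. Therefore
$$E_2^{r,n}=H^r_{(z)}(S\otimes_VM)=H^r_{(z)}(S)\otimes_VM .$$

If $M\ne\pi M$, then $M$ surjects $V$-linearly onto $V/\pi V$. So $E_2^{r,n}$ surjects onto $H^r_{(z)}(S/\pi S)$.

If $M=\pi M$, then $V$ is a discrete valuation ring and $M$ is a nonzero divisible torsion $V$-module. Hence $M$ has $V[1/\pi]/V$ as a direct summand, and $E_2^{r,n}$ surjects onto
$$H^r_{(z)}(S)\otimes_V\bigl(V[1/\pi]/V\bigr)=H^{r+1}_{(z,\pi)}(S).$$

In both cases the target is the top local cohomology of a local ring with respect to a system of parameters, so it is nonzero. ∎

*Proof of Theorem 1.* We induct on $d$, for all $c$ and both kinds of ring at once. If $d\le c$, then $f_c(d)\ge d$ and Grothendieck vanishing applies. Assume $d>c$. As $f_c$ is nondecreasing, $f_c(d)\ge f_c(c)=c$.

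Complete $A$, and then replace $I$ by its radical. Now $A=V[[x_1,\dots,x_e]]$, where $V$ is a field or a complete discrete valuation ring with uniformizer $p$. Suppose that $n=\operatorname{cd}(A,I)>f_c(d)$.

*Case 1: some minimal prime $P$ of $I$ satisfies $P\cap V=0$.* We verify (1). If it fails for some $s$ with $0\le s<c$, then the support of $H^{n-s}_I(A)$ contains a prime $Q$ with $\dim A/Q=s+1$. The regular local ring $A_Q$ has dimension $d-s-1$. It contains a field or is unramified, because in mixed characteristic $A_Q/pA_Q$ is a localization of the regular ring $A/pA$. The induction hypothesis and $s+1\le c$ give
$$n-s\ \le\ \operatorname{cd}(A_Q,IA_Q)\ \le\ d-s-1-\left\lfloor\frac{d-1-(s+1)}{c}\right\rfloor\ \le\ f_c(d)-s,$$
contrary to $n>f_c(d)$. So (1) holds, and Lemma 3 gives $n\le c\le f_c(d)$, a contradiction.

*Case 2: there is no such prime.* Then $A$ has mixed characteristic and $p\in I$. If $c=1$, then $I=(p)$ and $n=1=f_1(d)$, a contradiction. So $c\ge2$. The minimal primes of $I/pA$ have height at most $c-1$, so by induction
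$$\operatorname{cd}(A/pA,\,I/pA)\le d-1-\left\lfloor\frac{d-2}{c-1}\right\rfloor\le f_c(d)-1<n-1 .$$
Here we used $\frac{d-2}{c-1}\ge\frac{d-1}{c}$, which holds because $d>c$. The exact sequence
$$0=H^{n-1}_I(A/pA)\longrightarrow H^n_I(A)\xrightarrow{\ p\ }H^n_I(A)$$
shows that $p$ is injective on $H^n_I(A)$. This module is $p$-power torsion, so it is zero, again a contradiction. ∎

## 3. Complement: ramified rings

In a ramified ring the diagonal needs one more equation, so the spectral sequence has one more differential. To make its target vanish, we replace $A/P$ by a local cohomology module supported on its normalization. Normalizing and re-embedding also occur in Scheffelin's proof of the ramified second vanishing theorem [11], a result we do not use.

For a local ring $R$, let $R^\dagger$ be the completion of the strict henselization of $\widehat R$. This operation preserves dimension and commutes with quotients. If $R$ is excellent and normal, then $R^\dagger$ is a normal domain. We use four known theorems.

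- **Hartshorne–Lichtenbaum** [6, Theorem 3.1]. If $U$ is a complete local domain and $\dim U/\mathfrak a\ge1$, then $H^{\dim U}_{\mathfrak a}(U)=0$.
- **Serre's inequality** [12, Chapter V, Theorem 3]. For primes $P,Q$ of a regular local ring $A$, one has $\dim A/(P+Q)\ge\dim A/Q-\operatorname{ht}P$.
- **Grothendieck connectedness** [5, Exposé XIII, Théorème 2.1]. If $U$ is a complete local domain of dimension at least $3$ and $a$ is a nonunit, then $U/aU$ has connected punctured spectrum.
- **Second vanishing** ([7, Theorem 2.9] and [13, Theorem 1.4]; originally due to Ogus and Peskine–Szpiro in equal characteristic). Let $R$ be a regular local ring that contains a field or is unramified. If $(R/J)^\dagger$ has dimension at least $2$ and connected punctured spectrum, then $\operatorname{cd}(R,J)\le\dim R-2$.

**Lemma 4.** *Let $R$ be a complete unramified regular local ring of mixed characteristic. Let $J$ be a prime of height $g$ such that $S=R/J$ is normal, and put $K=\tau^{>g}\mathbf R\Gamma_J(R)$. For $R'=R$ and for $R'=R/pR$, every prime of $R'$ in the support of $H^j(K\otimes^{\mathbf L}_RR')$ has height at least $j+2$.*

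*Proof.* Let $\mathfrak q\supseteq J$ be a prime of $R$ of height $u$. Then $(S_{\mathfrak q})^\dagger$ is a domain of dimension $u-g$.

If $u-g\le1$, then $K_{\mathfrak q}=0$ by Grothendieck vanishing and Hartshorne–Lichtenbaum. If $u-g\ge2$, second vanishing applies to $R_{\mathfrak q}$. In both cases $H^j(K_{\mathfrak q})=0$ for $j>u-2$. This is the assertion for $R'=R$.

Now suppose $p\in\mathfrak q$, so that $\mathfrak q/pR$ has height $u-1$. The complex $K_{\mathfrak q}\otimes^{\mathbf L}_RR/pR$ has no cohomology above degree $u-2$. It remains to show that its cohomology in degree $u-2$, namely $H^{u-2}(K_{\mathfrak q})/pH^{u-2}(K_{\mathfrak q})$, is zero.

This is clear if $u-2\le g$. Otherwise the module embeds in $H^{u-2}_J(R_{\mathfrak q}/pR_{\mathfrak q})$, and $\dim (S_{\mathfrak q})^\dagger\ge3$. The ring $(S_{\mathfrak q})^\dagger/(p)$ then has dimension at least $2$, and its punctured spectrum is connected by Grothendieck connectedness. Second vanishing for $R_{\mathfrak q}/pR_{\mathfrak q}$ finishes the proof. ∎

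**Lemma 5.** *Let $(A,\mathfrak m)$ be a complete regular local ring of mixed characteristic with algebraically closed residue field. Let $P$ be a prime of height at most $c$. There is a bounded complex $G$ of $A$-modules, with $P$-power torsion cohomology, such that the functors $F^i(L)=H^i(G\otimes_A^{\mathbf L}L)$ on $A$-modules satisfy:*

(a) *$F^i(L)=0$ if $i>c+1$;*

(b) *$F^i(L)=0$ if $i>\dim L$;*

(c) *$F^{c+1}(L)=0$ if $\dim L\le c+1$;*

(d) *$F^0(L)\ne0$ if $L\neq0$ and $\dim L=0$.*

*Proof.* Let $d=\dim A$, let $x_1,\dots,x_d$ generate $\mathfrak m$, and let $V\subseteq A$ be a coefficient ring. The normalization $S$ of $A/P$ is a complete local domain, finite over $A/P$, with the same residue field. Choose a surjection of $V$-algebras
$$R=V[[y_1,\dots,y_t]]\longrightarrow S,\qquad t\ge d,$$
sending $y_i$ to the image of $x_i$ for $i\le d$. Its kernel $J$ has height $g=t+1-d+\operatorname{ht}P$. Put
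$$T=A[[y_1,\dots,y_t]],\qquad\Delta=(y_1-x_1,\dots,y_d-x_d),\qquad\mathfrak a=\Delta+JT .$$
The ring $T$ is flat over both $A$ and $R$. The $A$-algebra map $T\to S$ extending $R\to S$ kills $\Delta$, and $R\to T/\Delta$ is surjective. Hence $T/\mathfrak a=S$, and in particular $PT\subseteq\mathfrak a$. Define
$$G=\mathbf R\Gamma_\Delta\bigl(H^g_J(R)\otimes_RT\bigr)[t-g].$$
Its cohomology is $\mathfrak a$-power torsion, hence $P$-power torsion. It vanishes above degree $d-t+g=\operatorname{ht}P+1$. This gives (a).

We claim that if $\dim L\le\ell$, then
$$F^i(L)\cong H^{t+i}_{\mathfrak a}(T\otimes_AL)\qquad\text{for }i\ge\ell.\tag{2}$$
With $K$ as in Lemma 4, the triangle $H^g_J(R)[-g]\to\mathbf R\Gamma_J(R)\to K$ yields a triangle
$$G\otimes^{\mathbf L}_AL\longrightarrow\mathbf R\Gamma_{\mathfrak a}(T\otimes_AL)[t]\longrightarrow\mathbf R\Gamma_\Delta\bigl(K\otimes^{\mathbf L}_R(T\otimes_AL)\bigr)[t].$$
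It suffices to show that the third term has no cohomology above degree $\ell-2$.

By direct limits and prime filtrations, we may take $L=A/Q$ with $Q$ prime. Then $U=T\otimes_AL=(A/Q)[[y]]$ has dimension at most $t+\ell$. It is flat over $R$ if $p\notin Q$, and flat over $R/pR$ if $p\in Q$. Lemma 4 and going-down give
$$\dim H^j(K\otimes^{\mathbf L}_RU)\le t+\ell-j-2.$$
Thus $H^i_\Delta\bigl(H^j(K\otimes^{\mathbf L}_RU)\bigr)=0$ for $i+j>t+\ell-2$, which proves (2).

Property (b) follows from (2) and Grothendieck vanishing.

For (c), we may again take $L=A/Q$, and by (b) we may assume $\dim A/Q=c+1$. Then $U$ is a complete local domain of dimension $t+c+1$. Serre's inequality gives
$$\dim U/\mathfrak aU=\dim S/QS=\dim A/(P+Q)\ge1.$$
Now apply (2) and Hartshorne–Lichtenbaum.

For (d), note that $\mathfrak a+\mathfrak mT$ and $(y)+\mathfrak mT$ have the same radical. So (2) gives $F^0(L)=H^t_{(y)}(T)\otimes_AL$. This is nonzero because $H^t_{(y)}(T)$ is a nonzero free $A$-module. ∎

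*Proof of Theorem 2.* We induct on $d$. By Theorem 1 we may assume that $A$ has mixed characteristic, and as before that $d>c$. If $c=1$, then $\sqrt I$ is principal because $A$ is factorial, and the bound holds. So assume $c\ge2$. After a flat local extension whose closed fibre is a field, we may assume that $A$ is complete with algebraically closed residue field.

Suppose that $n=\operatorname{cd}(A,I)>f_c(d)$. The induction hypothesis gives (1), exactly as in Case 1 above. It also gives
$$\dim H^{n-c}_I(A)\le c+1.\tag{3}$$
Indeed, since $c+2\le2c$, a prime $Q$ in the support with $\dim A/Q=c+2$ would give $n-c\le f_c(d-c-2)\le f_c(d)-c$.

Apply Lemma 5 to any minimal prime $P$ of $I$. The cohomology of $G$ is $I$-power torsion, so $G\otimes_A^{\mathbf L}\mathbf R\Gamma_I(A)\simeq G$. We obtain a spectral sequence
$$E_2^{i,j}=F^i\bigl(H^j_I(A)\bigr)\ \Longrightarrow\ H^{i+j}(G)=F^{i+j}(A).$$
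The term $E_2^{0,n}$ is nonzero by (1) and (d). It receives no nonzero differential, since it lies in the top row. The terms $E_2^{s+1,\,n-s}$ with $s\ge1$ all vanish: by (1) and (b) if $s<c$, by (3) and (c) if $s=c$, and by (a) if $s>c$. Hence $F^n(A)\ne0$.

If $d\ge c+2$, then $n>f_c(c+2)=c+1$, contradicting (a). If $d=c+1$, then $n=c+1$, contradicting (c). ∎
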